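\documentclass[a4paper, reqno]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{tikz-cd}

\title[Equivariant commutative ring spectra in characteristic $p$]{A splitting theorem for genuine equivariant commutative ring spectra in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commutative ring spectra, equivariant homotopy theory, Eilenberg-MacLane spectra, equivariant bordism}
\subjclass[2020]{55P91, 55P43, 57R85}

\newcommand{\bs}{\mathbb S}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bp}{\mathbb P}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\HF}{H\underline{\mathbb F}_p}
\newcommand{\HFtwo}{H\underline{\mathbb F}_2}
\newcommand{\HA}{H\underline{A}}
\newcommand{\cu}{\mathcal U}
\newcommand{\cp}{\mathcal P}
\newcommand{\Db}{\overline D}
\newcommand{\mO}{\mathbf{mO}}
\newcommand{\MO}{\mathbf{MO}}
\newcommand{\lra}{\longrightarrow}

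\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\coind}{coind}

\numberwithin{equation}{section}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\begin{abstract}
For every finite group $G$, we show that a genuine commutative $G$-ring spectrum of characteristic $p$ is a retract of a chain complex of Mackey functors, and that the same holds for all of its modules. This is an equivariant form of Steinberger's splitting theorem, and it is false without norms. We deduce it from a criterion in terms of a single transfer map, which also applies to equivariant unoriented bordism. For non-cyclic $p$-groups the splitting cannot in general be made multiplicative.
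\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A commutative ring spectrum whose coefficients contain a field is a wedge of Eilenberg-MacLane spectra. In characteristic $0$ this follows from Serre's finiteness theorem and has nothing to do with the multiplication. In characteristic $p$ it goes back to Steinberger \cite[III.4.1]{BMMS}, with a variant for homotopy commutative rings at the prime $2$ due to W\"urgler \cite{Wurgler}, and the multiplication is essential. The best known instance is Thom's splitting of unoriented bordism \cite{Thom}. In this article we ask whether \emph{genuine} commutative $G$-ring spectra, those equipped with the norms of Hill-Hopkins-Ravenel \cite{HHR}, are algebraic in the same way.

For a finite group $G$, characteristic $0$ is well understood. Rational $G$-spectra are graded Mackey functors \cite[Appendix A]{GM}. Wimmer \cite{Wimmer} showed that once the group order is inverted, a genuine commutative $G$-ring spectrum is the same as the diagram formed by its geometric fixed points and the norm maps between them. Balderrama-Davies-Linskens \cite{BDL} have since extended the rational statement to global rings and to incomplete systems of norms. These results rest on the vanishing of Tate constructions, so they do not reach characteristic $p$ when $p$ divides the group order.

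What is known in that case comes from the Hopkins-Mahowald theorem, which identifies $H\Fp$ with the free $E_2$-algebra in which $p=0$. The Eilenberg-MacLane spectrum $\HF$ of the constant Mackey functor has an analogous description, with an equivariant little disks operad in place of $E_2$, for $G=C_2$ by Behrens-Wilson \cite{BW}, for cyclic $p$-groups by Hahn-Wilson \cite{HW} and Levy \cite{Levy}, and for dihedral $2$-groups by Levy. For these groups $\HF$ therefore maps unitally to every genuine commutative ring of characteristic $p$. Levy also proved that no other group admits such a description. Thus the method stops short of $Q_8$, of $C_2^3$, and of $C_p\times C_p$ for odd $p$.

\subsubsection*{Summary of results}
By an \emph{Eilenberg-MacLane $G$-spectrum} we mean one that underlies a module over $\HA$, where $\underline A$ is the Burnside ring Mackey functor. Such modules are the same as chain complexes of Mackey functors \cite{PSW}, and every $\HF$-module is an example.

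\begin{Theorem}\label{thm:main}
Let $G$ be a finite group, $p$ a prime, and $R$ a genuine commutative $G$-ring spectrum with $p=0$ in $\pi_0^G(R)$. Then $R$ and all $R$-modules are retracts of Eilenberg-MacLane $G$-spectra. If $G$ is a $p$-group, they are retracts of $\HF$-modules, and the unit of $R$ extends to a map $\HF\to R$.
\end{Theorem}

Together with the rational splitting, this covers every genuine commutative $G$-ring spectrum over a field.

The ring structure is used only to kill one map. Let $B_GC_p$ be the classifying $G$-space for equivariant principal $C_p$-bundles and
\[
	\tau:\Sigma^\infty_+B_GC_p\lra\bs
\]
the transfer of the universal bundle. It turns out to be the only obstruction, for arbitrary $G$-spectra.

\begin{Theorem}\label{thm:criterion}
Let $G$ be a finite group and $X$ a $G$-spectrum.
\begin{itemize}
\item[(i)] If $\tau\wedge X$ is null, then $X$ is a retract of an Eilenberg-MacLane $G$-spectrum.
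\item[(ii)] $X$ is a retract of an $\HF$-module if and only if $\tau\wedge X$ is null and $\Phi^KX\simeq 0$ for all subgroups $K$ that are not $p$-groups.
\end{itemize}
\end{Theorem}

The criterion applies equally to the Thom spectrum $\mO$, which represents the bordism theory $\mathcal N^G_\ast$ of closed smooth $G$-manifolds, and to its homotopical version $\MO$. This gives an equivariant form of Thom's theorem.

\begin{Corollary}\label{cor:bordism}
For every finite group $G$, the $G$-spectra $\mO$ and $\MO$ are retracts of Eilenberg-MacLane $G$-spectra, and $\HFtwo$ is a wedge summand of $\mO$. If $G$ is a $2$-group, the Hurewicz map to Bredon homology
\[
	\mathcal N^G_\ast(A)\lra H^G_\ast(\mO\wedge A_+;\underline{\mathbb F}_2)
\]
is split injective, naturally in the $G$-space $A$.
\end{Corollary}

That the integer graded Bredon classes of a $G$-space are represented by $G$-manifolds goes back to Stong \cite{Stong}. The wedge summand provides natural representatives, in all $RO(G)$-degrees.

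Three features of the classical theory do not carry over. Here a \emph{naive-commutative} ring is an $E_\infty$-algebra in $G$-spectra, without norms.

\begin{Theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] If $p$ divides the order of $G$, there is a naive-commutative $G$-ring spectrum with $p=0$ that is not a retract of an Eilenberg-MacLane $G$-spectrum.
\item[(ii)] If $G$ is a non-cyclic $p$-group, the free genuine commutative $G$-ring spectrum with $p=0$ receives no homotopy ring map from $\HF$.
\item[(iii)] For $G=C_2\times C_2$ there is a retract of an $\HFtwo$-module that admits no $\HFtwo$-module structure.
\end{itemize}
\end{Theorem}

Part (i) contrasts with the rational case, where norms play no role in the additive splitting. Part (ii) shows that Theorem \ref{thm:main} cannot come from a multiplicative universal property of $\HF$, and (iii) that retracts are unavoidable in Theorem \ref{thm:criterion}(ii).

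We now outline the proof of Theorem \ref{thm:criterion}, which reduces to the case of a $p$-group. The spectrum $\HF$ has a multiplicative filtration $\bs=D_1\subset D_2\subset\cdots$ by mod $p$ symmetric powers, and $p$-locally only the layers $\Db_{p^j}$ are non-trivial. We consider the square
\begin{equation}\label{eqn:square}
\begin{tikzcd}[row sep=large, column sep=large]
(D_p)^{\wedge j}\wedge X\arrow[r]\arrow[d] & D_{p^j}\wedge X\arrow[d]\\
(\Db_p)^{\wedge j}\wedge X\arrow[r] & \Db_{p^j}\wedge X.
\end{tikzcd}
\end{equation}
The lower map has a section because the Steinberg module is projective. The left map has a section because the first attaching map of the filtration is made of $p$ and $\tau$. So the right map has a section, and $X$ splits off $\HF\wedge X$.

The description of the layers as Steinberg summands is due to Mitchell-Priddy \cite{MP} in the non-equivariant case. Sankar \cite{Sankar} extended it to $p$-groups and used it to split the filtration after smashing with $\HF$, which is the case $X=\HF$ of Theorem \ref{thm:pgroup}. Our use of the product maps follows these authors. We need the equivariant description together with its compatibility with products, and we prove it in that form in Sections \ref{sec:layers} and \ref{sec:comparison}.

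\subsubsection*{Generalizations}
Two questions are left open. First, we do not know whether the rings in Theorem \ref{thm:main} are always themselves Eilenberg-MacLane $G$-spectra, rather than retracts of such. By Theorem \ref{thm:sharp}(ii), an $\HF$-module structure on $R$ cannot in general commute with the action of $R$. Second, our argument uses an operation parametrized by all of $B_GC_p$. It would be interesting to determine the finite dimensional representations whose little disks algebras satisfy Theorem \ref{thm:main}.

\section{Preliminaries}

All groups are finite, $p$ is a fixed prime, and $H_\ast$ denotes non-equivariant mod $p$ homology. We write $\rho_G$ for the real regular representation, $\bar\rho_G$ for the complement of its fixed line, $W_GJ$ for the Weyl group of $J\leq G$, and $\cu$ for a complete $G$-universe. An index $(J)$ runs over conjugacy classes of subgroups.

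\subsection{Equivariant orthogonal spectra}
We model the $\infty$-category of genuine $G$-spectra by orthogonal $G$-spectra, and genuine commutative $G$-ring spectra by commutative orthogonal $G$-ring spectra; see \cite{HHR, global}. Smash products of spectra are derived. An orthogonal spectrum with trivial action has an underlying $G$-spectrum for every $G$, obtained by evaluating on representations, and we denote it by the same symbol.

For geometric fixed points we use the lax monoidal model
\[
	(\Phi^GX)(U)=X(\rho_G\otimes U)^G
\]
of \cite[\S 2]{Wimmer}. It induces a symmetric monoidal, colimit preserving functor with $\Phi^G\Sigma^\infty A\simeq\Sigma^\infty A^G$, and the functors $\Phi^K$ for $K\leq G$ jointly detect equivalences. If $G$ acts trivially on $X$, there is a natural \emph{inflation map} $X\to\Phi^GX$. For $G$-spectra whose geometric fixed points are bounded below and of finite type, $p$-local equivalences are detected by the groups $H_\ast\Phi^K$.

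\subsection{The transfer}
A \emph{graph subgroup} of $G\times\Gamma$ is one that meets $\Gamma$ trivially. We write $E_G\Gamma$ for the universal space of this family and $B_G\Gamma=E_G\Gamma/\Gamma$.

Let $Z$ be a $(G\times C_p)$-representation on which $C_p$ acts faithfully. The space $\mathbf L(Z,\cu)$ of linear isometric embeddings is a model for $E_GC_p$. So the orthogonal $G$-spectrum $U\mapsto(\mathbf L(Z,U)/C_p)_+\wedge S^U$ has the homotopy type of $\Sigma^\infty_+B_GC_p$. Its morphisms to an orthogonal $G$-spectrum $Y$ are the $(G\times C_p)$-maps $S^Z\to Y(Z)$, where $C_p$ acts trivially on $Y$. Enlarging $Z$ changes the source by an equivalence, so we obtain a natural map
\begin{equation}\label{eqn:yoneda}
	\pi_0^{G\times C_p}(Y)\lra[\Sigma^\infty_+B_GC_p,Y]^G
\end{equation}
that preserves zero. If $G$ acts trivially on $Y$, then on classes inflated from $C_p$ this is the isomorphism
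\begin{equation}\label{eqn:global}
	\pi_0^{C_p}(Y)\cong[\Sigma^\infty_+B_{\mathrm{gl}}C_p,Y]_{\mathrm{gl}}
\end{equation}
of \cite[Thm.\ 4.4.3]{global}, followed by the exact functor that takes underlying $G$-spectra. Here the global homotopy category is formed with respect to finite groups.

The Burnside ring $\pi_0^{C_p}(\bs)$ has the basis $1$ and $t=\tr_e^{C_p}(1)$. We also write $t$ for the inflation of this class to $G\times C_p$ and for its images under unit maps.

\begin{Definition}
The \emph{transfer} $\tau=\tau_G:\Sigma^\infty_+B_GC_p\to\bs$ is the image of $t$ under (\ref{eqn:yoneda}). A $G$-spectrum $X$ is \emph{$\tau$-trivial} if $\tau\wedge X$ is null.
\end{Definition}

\begin{Lemma}\label{lem:tau}
\leavevmode
\begin{itemize}
\item[(a)] If $X$ is $\tau$-trivial, then $p$ annihilates its identity. In particular $X$ is $p$-local.
\item[(b)] The property of being $\tau$-trivial passes to retracts, to restrictions to subgroups, and to the $G/L$-spectrum $\Phi^LX$ for a normal subgroup $L$.
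\item[(c)] Let $\eta:\bs\to R$ be a morphism of orthogonal $G$-spectra with $t=0$ in $\pi_0^{G\times C_p}(R)$. Then every $G$-spectrum $X$ with a homotopy unital action $R\wedge X\to X$ is $\tau$-trivial.
\end{itemize}
\end{Lemma}
\begin{proof}
The restriction of $\tau$ to the base point is $\res^{C_p}_e(t)=p$, which gives (a). The first two claims of (b) are clear. For the third, take $Z$ with trivial $G$-action. The restriction of $\tau_G$ along $\mathbf L(Z,\cu^L)/C_p\subset\mathbf L(Z,\cu)/C_p$ is the inflation of $\tau_{G/L}$. So $\infl(\tau_{G/L})\wedge X$ is null, and we apply $\Phi^L$. In (c) the composite $\eta\circ\tau$ is null by naturality, and $\tau\wedge X$ factors through $(\eta\circ\tau)\wedge X$.
\end{proof}

\subsection{Arrangements and Steinberg modules}
Let $\cp$ be a finite lattice with least element $0$ and greatest element $1$. If $0\neq 1$, we write $T(\cp)=\Sigma\,|\cp\setminus\{0,1\}|^\diamond$, where $(-)^\diamond$ is the unreduced suspension. Otherwise we set $T(\cp)=S^0$. For a countably infinite dimensional space $E$, the sphere $S^E$ is the union of its finite dimensional subspheres, which is contractible.

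\begin{Lemma}\label{lem:arrangement}
Let $(E_x)_{x\in\cp}$ be subspaces of an inner product space of countable dimension, with $E_1=0$ and $E_x\cap E_y=E_{x\vee y}$. If $E_x$ is infinite dimensional for all $x\neq 1$, there is a zig-zag of equivalences
\[
	S^{E_0}\Big/\bigcup_{x\neq 0}S^{E_x}\simeq T(\cp).
\]
It is natural for linear embeddings of arrangements that cover embeddings of lattices preserving $0$ and $1$.
\end{Lemma}
\begin{proof}
The union is the homotopy colimit of its members, so the total cofiber of the diagram $x\mapsto S^{E_x}$ maps to the left side by an equivalence. Let $\delta$ be the diagram with $\delta(1)=S^0$ and $\delta(x)=\ast$ otherwise. There is a unique map of diagrams to $\delta$ that is the identity at $1$, and it is an objectwise equivalence. The total cofiber of $\delta$ is $T(\cp)$.
\end{proof}

For an $\Fp$-vector space $V$ of dimension $j$, let $T(V)$ be the space associated with its lattice of subspaces. By the Solomon-Tits theorem it is a wedge of $p^{\binom j2}$ spheres of dimension $j$. Its reduced $p$-local homology is the \emph{Steinberg module} $\St(V)$. The coordinate subspaces of a basis define an \emph{apartment} $S^j\to T(V)$. We use the following standard facts.
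\begin{itemize}
\item[(S1)] $\St(V)$ is a projective $\bz_{(p)}[\GL(V)]$-module, generated by the class of any apartment.
\item[(S2)] For a subspace $W\subseteq V$ there is an isomorphism $\St(V)\cong\bigoplus_{V'}\St(W)\otimes\St(V')$, indexed by the complements $V'$ of $W$ and equivariant for the stabilizer of $W$. This is an instance of the complementation formula of \cite{BjW}.
\end{itemize}

\subsection{The weight filtration}
Let $\Fp[A]$ be the reduced linearization of a based space $A$. Its points are the finite sums $\sum n_ia_i$ of distinct non-base points with $0<n_i<p$, and we call $\sum n_i\in\mathbb N$ the \emph{weight}. Let $D_m[A]$ be the subspace of points of weight at most $m$. We put $\Db_m[A]=D_m[A]/D_{m-1}[A]$ for $m\geq 1$ and $\Db_0[A]=S^0$. These functors commute with geometric realization, so for the triangulable $G$-spaces that occur below the inclusions are $G$-cofibrations.

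The orthogonal spectrum $U\mapsto\Fp[S^U]$ is a commutative ring spectrum, and its underlying $G$-spectrum is $\HF$ for every finite $G$ \cite[\S 5.3]{global}. Evaluating $D_m$ and $\Db_m$ on spheres gives an exhaustive filtration
\[
	\bs=D_1\subset D_2\subset\cdots\subset\HF
\]
with layers $\Db_m$. The multiplication restricts to maps $D_a\wedge D_b\to D_{ab}$, which induce maps $\Db_a\wedge\Db_b\to\Db_{ab}$. We need the following non-equivariant input.

\begin{Theorem}[{Nakaoka \cite{Nakaoka}, Mitchell-Priddy \cite[\S\S 4--5]{MP}}]\label{thm:MP}
Let $V=\Fp^j$.
\begin{itemize}
\item[(i)] $H_\ast(\Db_m)=0$ unless $m$ is a power of $p$.
\item[(ii)] The product $(\Db_p)^{\wedge j}\to\Db_{p^j}$ is surjective on $H_\ast$.
\item[(iii)] $H_{\ast+j}(\Db_{p^j})\cong(\St(V)\otimes H_\ast BV)_{\GL(V)}$ as graded vector spaces.
\end{itemize}
\end{Theorem}

\begin{Remark}
Mitchell and Priddy work with the cofiber of the $p$-fold diagonal $\SP^{\lfloor m/p\rfloor}\to\SP^m$ of symmetric powers. Its projection to $D_m$ is compatible with products and is a stable equivalence. Indeed, filtering $\SP^m(A)/\SP^{m-1}(A)$ by the number $b$ of $p$-fold points gives the subquotients $\Db_{m-pb}[A]\wedge\SP^b(A)/\SP^{b-1}(A)$. The term $b=0$ is $\Db_m[A]$, the term $pb=m$ is the diagonal, and for $A=S^n$ all others are $(2n-1)$-connected.
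\end{Remark}

\section{The additive splitting for genuine $G$-spectra}

\subsection{Geometric fixed points of the layers}\label{sec:layers}
Let $K$ be a $p$-group with Frattini subgroup $\Frat(K)$, and $A$ a based $K$-CW complex. For $J\leq K$ we set
\[
	A_J=\Big(A^J\Big/\bigcup_{J'\supsetneq J}A^{J'}\Big)\Big/W_KJ,
\]
so that $A_K=A^K$. Consider the orbit sum $a\mapsto\sum_{k\in K/J}ka$ on $A^J$. If $a$ is fixed by some $J'\supsetneq J$, the sum is divisible by $|J':J|$ and hence zero in $\Fp[A]$. So it defines a map
\[
	\nu_J:A_J\lra D_{|K:J|}[A]^K.
\]
Let $N_J(U)=(S^{\bar\rho_K\otimes U})_J$ and $N_J=N_J(\mathbb R^\infty)$. Since $(S^{\rho_K\otimes U})_J=S^U\wedge N_J(U)$, the orbit sums induce a map $\nu_J:\Sigma^\infty N_J\to\Phi^K\Db_{|K:J|}$.

\begin{Proposition}\label{prop:fixed}
Let $K$ be a $p$-group.
\begin{itemize}
\item[(i)] The products of the inflation maps with the maps $\nu_J$ induce an isomorphism
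\[
	\bigoplus_{(J)}H_\ast(\Db_{m/|K:J|})\otimes\tilde H_\ast(N_J)\cong H_\ast(\Phi^K\Db_m),
\]
where $J$ runs over the classes whose index divides $m$. The spectrum $\Phi^K\Db_m$ is connective and of finite type.
\item[(ii)] There is an isomorphism $\pi_\ast\Phi^K\HF\cong\bigoplus_{(J)}\tilde H_\ast(N_J)$.
\item[(iii)] If $J$ does not contain $\Frat(K)$, then $N_J$ is acyclic. Otherwise $W=K/J$ is elementary abelian and $N_J\simeq T(W)\wedge BW_+$.
\end{itemize}
\end{Proposition}
\begin{proof}
We begin with (iii). The subspaces $(\bar\rho_K\otimes\mathbb R^\infty)^{J'}$ for $J\leq J'\leq K$ satisfy the hypotheses of Lemma \ref{lem:arrangement}, and $W_KJ$ acts freely away from the base point on the resulting quotient space. Hence $N_J$ is the homotopy orbit space $T([J,K])_{hW_KJ}$ for the interval $[J,K]$ of subgroups. If $J\not\supseteq\Frat(K)$, the inequalities
\[
	J'\leq J'\Frat(K)\geq J\Frat(K)
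\]
contract the poset of subgroups strictly between $J$ and $K$. Otherwise $[J,K]$ is the lattice of subspaces of $W$, on which $W$ acts trivially.

An invariant chain is uniquely a linear combination of orbits, so the maps $\nu_J$ extend to a bijection $\prod_{(J)}\Fp[A_J]\to\Fp[A]^K$. It multiplies weights in the factor $J$ by $|K:J|$. For finite $A$ the subspaces of bounded weight are compact Hausdorff, so it is a homeomorphism. Taking $A=S^{\rho_K\otimes U}$ and applying the Dold-Thom theorem gives (ii). We also obtain a decomposition
\[
	(\Phi^K\Db_m)(U)\cong\bigvee_{\sum b_J|K:J|=m}\ \bigwedge_{(J)}\Db_{b_J}[S^U\wedge N_J(U)]
\]
compatible with the structure maps.

Let $n=\dim U$. Each factor with $b_J>0$ is $(n-1)$-connected, so the summands with two such factors are stably trivial. For the remaining summands we use the assembly map
\[
	\Db_b[S^U]\wedge N_J(U)\lra\Db_b[S^U\wedge N_J(U)].
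\]
As for any $\Gamma$-space, it is $2n$-connected up to a constant \cite[Prop.\ 5.21]{Lydakis}, hence a stable equivalence. It sends $(\sum n_ix_i)\wedge a$ to $\sum n_i(x_i\wedge a)$, which corresponds to the product of the chain $\sum n_ix_i$ of fixed points with the orbit sum of $a$. This gives the isomorphism in (i). Finally, $\Db_b$ is connective and of finite type because the $\Db_b[S^n]$ are finite $(n-1)$-connected complexes that stabilize in a range, and $N_J$ has finite type by (iii).
\end{proof}

All indices in a $p$-group are powers of $p$, so Theorem \ref{thm:MP}(i) has the following consequence.

\begin{Corollary}\label{cor:vanishing}
If $G$ is a $p$-group and $m$ is not a power of $p$, the $G$-spectrum $\Db_m$ is $p$-locally trivial.
\end{Corollary}

\subsection{The comparison map}\label{sec:comparison}
Let $V$ be an $\Fp$-vector space of dimension $j$. It acts by translation on the smash power $A^{\wedge V}$. Let $\Sing$ be the subspace of points fixed by a non-zero subgroup, together with the base point, and define an orthogonal spectrum with $\GL(V)$-action by
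\[
	M_V(U)=\big((S^U)^{\wedge V}/\Sing\big)/V.
\]
At a singular point some $p$ coordinates agree. So $x\mapsto\sum_{v\in V}x_v$ defines a $\GL(V)$-invariant morphism
\[
	q:M_V\lra\Db_{p^j}.
\]
The formula $(x\cdot y)_{(v,v')}=x_v\wedge y_{v'}$ defines products $M_V\wedge M_{V'}\to M_{V\oplus V'}$, which are compatible with $q$.

Splitting off the constant functions gives $M_V(U)=S^U\wedge Y_V(U)/V$, where $Y_V(U)=S^{\bar\rho_V\otimes U}/\Sing$. Hence the underlying $G$-spectrum of $M_V$ is $\Sigma^\infty Y_V(\cu)/V$. For $V=C_p$ we have
\begin{equation}\label{eqn:rankone}
	M_{C_p}(U)=S^U\wedge\Sigma\big(S(\bar\rho_{C_p}\otimes U)/C_p\big)_+ .
\end{equation}
The unit sphere $S(\bar\rho_{C_p}\otimes\cu)$ is a model for $E_GC_p$ for every $G$, so there is a global equivalence $M_{C_p}\simeq\Sigma\Sigma^\infty_+B_{\mathrm{gl}}C_p$.

\begin{Proposition}\label{prop:MV}
Let $G$ be a finite group.
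\begin{itemize}
\item[(i)] There is an equivalence $M_V\simeq\Sigma^\infty T(V)\wedge(B_GV)_+$ of $G$-spectra with $\GL(V)$-action.
\item[(ii)] For a basis of $V$, the composite $(M_{C_p})^{\wedge j}\to M_V\to(M_V)_{h\GL(V)}$ of the product with the projection has a section after localizing at $p$.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $\mathbb E=E_G(V\rtimes\GL(V))$. It restricts to a model for $E_GV$, so $B=\mathbb E/V$ is a model for $B_GV$ with a $\GL(V)$-action. Consider the arrangement $E_W=(\bar\rho_V\otimes\cu)^W$, indexed by the subspaces $W\subseteq V$. The fixed points of the graph of $\alpha:K\to V$ on $E_W$ are
\[
	\Hom_K(\alpha^\ast\bar\rho_{V/W},\cu).
\]
This is infinite dimensional for $W\neq V$, because $\cu$ is complete. So the zig-zag of Lemma \ref{lem:arrangement} between $Y_V(\cu)$ and $T(V)$ consists of equivalences on the fixed points of all graph subgroups of $G\times V$. Since $V$ acts freely on $Y_V(\cu)$ away from the base point, we obtain $\GL(V)$-equivariant $G$-equivalences
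\[
	Y_V(\cu)/V\simeq(Y_V(\cu)\wedge\mathbb E_+)/V\simeq T(V)\wedge B_+ .
\]
This proves (i).

Write $V=\ell_1\oplus\cdots\oplus\ell_j$. The product map is induced by a linear $V$-embedding
\[
	\bigoplus_i\bar\rho_{\ell_i}\otimes\cu\lra\bar\rho_V\otimes\cu^{\oplus j},
\]
and $\cu^{\oplus j}$ is again a complete universe. The fixed spaces of the coordinate subspaces form an arrangement in the source, whose quotient space is $\bigwedge_iY_{\ell_i}(\cu)$. The argument above applies to it. By the naturality in Lemma \ref{lem:arrangement}, the product map is therefore the smash product of the apartment $S^j\to T(V)$ with $B_+$.

The apartment extends to a map $\GL(V)_+\wedge S^j\to T(V)$. By (S1) there is an idempotent endomorphism of the free module $\bz_{(p)}[\GL(V)]$ whose image maps isomorphically to $\St(V)$. Realize it as an endomorphism of the $p$-local spectrum $\Sigma^\infty\GL(V)_+\wedge S^j$ with $\GL(V)$-action. Its telescope is a summand that maps to $\Sigma^\infty T(V)$ by a homology isomorphism, hence by an equivalence. So the extended apartment has a $p$-local section as a map of spectra with $\GL(V)$-action. Smashing with $B_+$ and taking homotopy orbits gives (ii).
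\end{proof}

\begin{Theorem}\label{thm:layers}
Let $G$ be a $p$-group. The map $(M_V)_{h\GL(V)}\to\Db_{p^j}$ induced by $q$ is a $p$-local equivalence. Consequently the product $(\Db_p)^{\wedge j}\to\Db_{p^j}$ has a $p$-local section.
\end{Theorem}
\begin{proof}
Let $K\leq G$. We show that the map is surjective on $H_\ast\Phi^K$, and that source and target have the same finite dimension in every degree.

For surjectivity we first take $K=e$. By (\ref{eqn:rankone}), the map $q:M_{C_p}\to\Db_p$ is the suspension of the projection from $S(\bar\rho_{C_p}\otimes\mathbb R^\infty)/C_p$ to the orbit space of the symmetric group $\Sigma_p$. This is surjective on homology, since $C_p$ has index prime to $p$. By Theorem \ref{thm:MP}(ii), the map $q:M_V\to\Db_{p^j}$ is then surjective on $H_\ast$ for all $V$.

For general $K$, Proposition \ref{prop:fixed} leaves one summand for each $J\supseteq\Frat(K)$ such that $W=K/J$ has rank $r\leq j$. The map $\nu_J$ lifts to $\Phi^KM_W$ by sending $a$ to the tuple $(wa)_{w\in W}$. Choose an isomorphism $V\cong V'\oplus W$. The classes inflated from $H_\ast(\Db_{p^{j-r}})$ lift to $\Phi^KM_{V'}$ by the case $K=e$. As $q$ is multiplicative, the summand for $J$ lies in the image of $H_\ast(\Phi^KM_V)$.

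It remains to count dimensions. We have $(B_GV)^K\simeq\Hom(K,V)\times BV$. By Proposition \ref{prop:MV}(i) and (S1), the homology of the source is
\[
	\Sigma^j\big(\St(V)\otimes\Fp[\Hom(K,V)]\otimes H_\ast BV\big)_{\GL(V)}.
\]
The orbits of $\GL(V)$ on $\Hom(K,V)$ are classified by their kernels, which are the subgroups $J$ above. The stabilizer of a homomorphism with image $W\cong K/J$ is the group of automorphisms that fix $W$ pointwise. It acts transitively on the complements $V'$ of $W$, with isotropy group $\GL(V')$. By (S2) and the K\"unneth theorem, this orbit contributes
\[
	\Sigma^r\big(\St(W)\otimes H_\ast BW\big)\otimes\Sigma^{j-r}\big(\St(V')\otimes H_\ast BV'\big)_{\GL(V')}.
\]
By Proposition \ref{prop:fixed}(iii) and Theorem \ref{thm:MP}(iii), this is isomorphic to the summand $\tilde H_\ast(N_J)\otimes H_\ast(\Db_{p^{j-r}})$ of the target.

Finally, Proposition \ref{prop:MV}(ii) now shows that $(M_{C_p})^{\wedge j}\to\Db_{p^j}$ has a $p$-local section, and this map factors through $(\Db_p)^{\wedge j}$.
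\end{proof}

\subsection{The splitting for $p$-groups}

\begin{Lemma}\label{lem:first}
Let $G$ be a $p$-group and $X$ a $\tau$-trivial $G$-spectrum. Then the projection $D_p\wedge X\to\Db_p\wedge X$ has a section.
\end{Lemma}
\begin{proof}
Let $\partial:\Sigma^{-1}\Db_p\to D_{p-1}$ be the attaching map, formed in the global homotopy category. By (\ref{eqn:rankone}) and (\ref{eqn:global}), the composite $\partial\circ q$ is classified by an element $y\in\pi_0^{C_p}(D_{p-1})$.

By Corollary \ref{cor:vanishing}, the inclusion $\bs\to D_{p-1}$ is a $p$-local $C_p$-equivalence. So for some integer $n$ prime to $p$, the class $ny$ is the image of an element $a+bt$ of the Burnside ring. Now $y$ vanishes in $D_p$, hence in $\pi_0^{C_p}(\HF)=\Fp$, and $t$ vanishes there as well. Thus $p$ divides $a$.

On underlying $G$-spectra, $n(\partial\circ q)$ therefore factors through the sum of $b\tau$ and a multiple of $p$. Both become null after smashing with $X$, by Lemma \ref{lem:tau}(a). Since $X$ is $p$-local, $(\partial\circ q)\wedge X$ is null. By the case $j=1$ of Proposition \ref{prop:MV}(ii) and Theorem \ref{thm:layers}, the map $q\wedge X$ has a section. So $\partial\wedge X$ is null.
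\end{proof}

\begin{Theorem}\label{thm:pgroup}
Let $G$ be a $p$-group and $X$ a $\tau$-trivial $G$-spectrum. There is an equivalence
\[
	\HF\wedge X\simeq X\vee\bigvee_{j\geq 1}\Db_{p^j}\wedge X
\]
under which the unit $X\to\HF\wedge X$ is the inclusion of the first summand.
\end{Theorem}
\begin{proof}
We claim that $D_m\wedge X\to\Db_m\wedge X$ has a section for every $m$. If $m$ is not a power of $p$, the target is trivial by Corollary \ref{cor:vanishing}. For $m=p^j$ we use the commutative square (\ref{eqn:square}). Its left map has a section, by applying Lemma \ref{lem:first} to one smash factor at a time. Its lower map has a section by Theorem \ref{thm:layers}. Hence the right map has one.

These sections define a map $\bigvee_m\Db_m\wedge X\to\HF\wedge X$. It restricts to an equivalence onto each stage $D_m\wedge X$, so it is an equivalence.
\end{proof}

\begin{Remark}
It follows that $\pi_\ast^G(X)$ is the equalizer of the two unit maps from $\pi_\ast^G(\HF\wedge X)$ to $\pi_\ast^G(\HF\wedge\HF\wedge X)$. Indeed, this holds for $\HF$-modules and passes to retracts. So the homotopy groups of $X$ are the primitives in its Bredon homology.
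\end{Remark}

\subsection{Arbitrary finite groups}
A group is \emph{$p$-perfect} if it has no non-trivial $p$-group as a quotient. We write $O^p(K)$ for the smallest normal subgroup of $K$ with $p$-group quotient. We use two facts about the $p$-local Burnside ring, due to Dress \cite{Dress}. For every $p$-perfect subgroup $L$ there is an idempotent whose mark at $K$ is $1$ exactly when $O^p(K)$ is conjugate to $L$. Moreover, an element is a unit if its marks at all $p$-perfect subgroups are prime to $p$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $X$ be $\tau$-trivial, hence $p$-local. For a $p$-perfect subgroup $L\leq G$, choose $L\leq P\leq N_GL$ such that $P/L$ is a Sylow $p$-subgroup of $W_GL$. Let $\tilde E$ be the based $P$-space with $\tilde E^K\simeq S^0$ for $L\leq K$ and contractible fixed points otherwise. The functor $\Phi^L\circ\res^G_P$ to $P/L$-spectra has the lax monoidal right adjoint
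\[
	\Psi_L(Y)=\coind_P^G(\tilde E\wedge\infl Y).
\]
The $K$-fixed points of $\tilde E\wedge\infl Y$ are $Y^{K/L}$ for $L\leq K$ and trivial otherwise \cite[II.9]{LMS}. So $\Psi_L(\HF)$ is an $E_\infty$-algebra whose homotopy Mackey functors are concentrated in degree $0$. It is therefore an algebra over $\HA=\tau_{\leq 0}\bs$, and $\Psi_L$ takes $\HF$-modules to Eilenberg-MacLane $G$-spectra. By Lemma \ref{lem:tau}(b) and Theorem \ref{thm:pgroup}, the $P/L$-spectrum $\Phi^LX$ is a retract of an $\HF$-module. Thus (i) follows once we show that $X$ is a retract of $\bigvee_{(L)}\Psi_L\Phi^LX$.

A subgroup $K\leq P$ contains $L$ if and only if $O^p(K)=L$. Hence $\tilde E\wedge\res^G_PX$ is the summand of $\res^G_PX$ cut out by the idempotent $e_L\in A(P)_{(p)}$. It follows that multiplication by $\tr_P^G(e_L)$ on $X$ factors through $\Psi_L\Phi^LX$. The mark of $\tr_P^G(e_L)$ at $K$ counts the cosets $gP$ with $L\leq K^g\leq P$. If $K$ is $p$-perfect, these inclusions force $K^g=L$. So the mark is $0$ unless $K$ is conjugate to $L$, in which case it is the index $|N_GL:P|$, which is prime to $p$. Hence $\sum_{(L)}\tr_P^G(e_L)$ is a unit, which proves (i).

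Suppose in addition that $\Phi^KX\simeq 0$ whenever $K$ is not a $p$-group. Then only $L=e$ contributes, and $\Psi_e=\coind_P^G$ preserves $\HF$-modules. Conversely, a retract of an $\HF$-module is $\tau$-trivial by Lemma \ref{lem:tau}, as $t$ vanishes in the constant Mackey functor. If $K$ is not a $p$-group, then $1\in\pi_0^K(\HF)$ is a transfer from a proper subgroup, so $\Phi^K\HF\simeq 0$. This proves (ii).
\end{proof}

\section{Commutative ring spectra}

\subsection{Norms and the transfer}
The following lemma is the only place in the proof of Theorem \ref{thm:main} where genuine commutativity is used.

\begin{Lemma}\label{lem:norm}
Let $R$ be a commutative orthogonal $G$-ring spectrum with $p=0$ in $\pi_0^G(R)$. Then $t=0$ in $\pi_0^{G\times C_p}(R)$.
\end{Lemma}
\begin{proof}
Let $f:S^U\to R(U)$ represent $x\in\pi_0^G(R)$. Since $R$ is commutative, the composite
\[
	S^{U^{\oplus p}}\xrightarrow{\ f^{\wedge p}\ }R(U)^{\wedge p}\lra R(U^{\oplus p})
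\]
is $(G\times C_p)$-equivariant, where $C_p$ permutes the factors. Its class $N(x)\in\pi_0^{G\times C_p}(R)$ is the norm of $x$. It depends only on $x$, is natural in $R$, and satisfies $N(0)=0$.

In the sphere spectrum, $N(p)$ is inflated from a self-map of $S^{\rho_{C_p}}$ that has degree $p^p$ and has degree $p$ on fixed points. Therefore
\[
	N(p)=p+(p^{p-1}-1)\,t.
\]
In $R$ the left side vanishes, and so does $p$. Hence $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:norm} and \ref{lem:tau}(c), every $R$-module is $\tau$-trivial, so Theorem \ref{thm:criterion} applies. If $G$ is a $p$-group, Theorem \ref{thm:pgroup} provides a retraction $\HF\wedge R\to R$. Its composite with $\HF\to\HF\wedge R$ extends the unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $k_G$ be the inflation of the non-equivariant ring spectrum $H\Fp$. It is naive-commutative and has $p=0$. If it were a retract of an $\HA$-module, its unit would factor through $\HA$, and so would vanish on $\pi_1^{C_p}$ for a subgroup $C_p\leq G$. But under the tom Dieck splitting, this map contains the surjection $\pi_1(\Sigma^\infty_+BC_p)\to H_1(BC_p)\neq 0$ as a summand.
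\end{proof}

\subsection{Unoriented bordism}
Let $p=2$. We refer to \cite[Ch.\ 6]{global} for the orthogonal spectra $\mO$ and $\MO$. The second is a commutative ring spectrum in which $2=0$. The first has an $E_\infty$-multiplication and is connective for every $G$, and $t=0$ in $\pi_0^{C_2}(\mO)$ \cite[Thm.\ 6.1.44]{global}. Geometrically, the free orbit bounds the interval with its reflection. For finite $G$, the Thom-Pontryagin construction identifies $\mathcal N^G_\ast(A)$ with $\pi_\ast^G(\mO\wedge A_+)$ \cite[Thm.\ 6.2.33]{global}.

\begin{proof}[Proof of Corollary \ref{cor:bordism}]
Both spectra are $\tau$-trivial, by Lemmas \ref{lem:tau}(c) and \ref{lem:norm}. This gives the first claim by Theorem \ref{thm:criterion} and the last by Theorem \ref{thm:pgroup}.

Counting points modulo $2$ defines a map of Mackey functors $\underline\pi_0\mO\to\underline{\mathbb F}_2$, and hence a unital map $u:\mO\to\HFtwo$. Over a Sylow $2$-subgroup $P$ there is a unital map $s:\HFtwo\to\mO$, obtained as in the proof of Theorem \ref{thm:main}. A unital self-map of $\HFtwo$ is the identity, so $u\circ s$ is the identity. Then $u\circ\tr_P^G(s)$ is multiplication by the odd number $|G:P|$.
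\end{proof}

\subsection{Multiplicative splittings}
Let $\bp$ denote the free genuine commutative ring functor. The \emph{free genuine commutative $G$-ring spectrum with $p=0$} is the pushout
\[
	R_G=\bs\wedge_{\bp(\bs)}\bs
\]
of the two maps $\bp(\bs)\to\bs$ classified by $0$ and $p$. It admits a ring map to $\HF$. We call a graded-commutative $\Fp$-algebra \emph{free} if it is polynomial for $p=2$, and if it is polynomial on even and exterior on odd generators for odd $p$.

\begin{Lemma}\label{lem:free}
For a $p$-group $G$, the algebra $H_\ast(\Phi^GR_G)$ is connected, free and of finite type.
\end{Lemma}
\begin{proof}
We have $\bp(\bs)\simeq\Sigma^\infty_+\coprod_mB_G\Sigma_m$. The $G$-fixed points of this $E_\infty$-space form the classifying space of the groupoid of finite $G$-sets, which is freely generated by the transitive ones. So $\Phi^G\bp(\bs)$ is the free $E_\infty$-ring $\bp(Y)$ on $Y=\bigvee_{(J)}\Sigma^\infty_+BW_GJ$; compare \cite[\S 4.2]{Wimmer}. Moreover $\Phi^GR_G\simeq\bs\wedge_{\bp(Y)}\bs$, where one of the two maps is the augmentation.

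By Proposition \ref{prop:fixed}, $\Phi^G\HF$ is connective with $\pi_0=\Fp$. So there is an $E_\infty$-map $\Phi^GR_G\to H\Fp$, and the two maps $\bp(Y)\to\bs$ become homotopic as $E_\infty$-maps to $H\Fp$. Therefore
\[
	H\Fp\wedge\Phi^GR_G\simeq H\Fp\wedge\bp(\Sigma Y).
\]
The homotopy of the right side is the free algebra on the allowable Dyer-Lashof operations applied to a basis of $H_\ast(\Sigma Y)$; see \cite[I.4]{CLM} and \cite[IX.2]{BMMS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Suppose that $\HF\to R_G$ is a homotopy ring map. Its composite with $R_G\to\HF$ is unital, hence the identity. So $H_\ast(\Phi^G\HF)$ is an algebra retract of $H_\ast(\Phi^GR_G)$. Since $\Phi^G\HF$ is an $H\Fp$-algebra, $B_\ast=\pi_\ast\Phi^G\HF$ is in turn an algebra retract of $H_\ast(\Phi^G\HF)$.

A retract of a connected free algebra is free, because lifts of a basis of its indecomposables extend to a system of free generators of the larger algebra. Hence $B_\ast$ is free by Lemma \ref{lem:free}.

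Let $d\geq 2$ be the rank of $G/\Frat(G)$. By Proposition \ref{prop:fixed} and the $q$-binomial theorem, the Poincar\'e series of $B_\ast$ is
\[
	\sum_{r=0}^d\binom dr_{\!p}\,p^{\binom r2}\frac{x^r}{(1-x)^r}=\frac{1}{(1-x)^d}\prod_{i=0}^{d-1}\big(1+(p^i-1)x\big),
\]
in agreement with \cite{HK, Sankar}. Its coefficients grow polynomially. For a free algebra the series would thus be an absolutely convergent product of factors $(1-x^n)^{-1}$ and $1+x^n$ on the open unit disk, and would have no zero there. This is a contradiction unless $p^{d-1}=2$. In that case the series is $1+3x+5x^2+\cdots$, whereas a polynomial algebra with three generators of degree $1$ has dimension at least $6$ in degree $2$.
\end{proof}

\appendix
\section{A retract that is not a module}
In this appendix we prove Theorem \ref{thm:sharp}(iii). Let $G=C_2\times C_2$ and $H=\HFtwo$. Let $E_+\to S^0\to\tilde E$ be the cofiber sequence for the family of proper subgroups. We call a $G$-spectrum \emph{geometric} if it restricts to zero on all proper subgroups. Geometric $H$-modules are the same as modules over $B=\Phi^GH$.

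For each of the three non-trivial characters $\lambda_i$ there is a class $u_i\in\pi^G_{1-\lambda_i}(H)$ that restricts to $1$ on the kernel of $\lambda_i$. By Holler-Kriz \cite{HK}, the images $y_i\in\pi_1B$ of these classes give a presentation
\[
	B_\ast=\pi_\ast B\cong\mathbb F_2[y_1,y_2,y_3]/(y_1y_2+y_1y_3+y_2y_3).
\]
The Koszul module $C=H/(u_1,u_2,u_3)$ is non-zero, dualizable and geometric. So is its dual $DC$.

\begin{Lemma}\label{lem:orthogonal}
Let $M$ be an $H$-module with $\Phi^GM\simeq 0$. Then $\map_H(C,M)\simeq 0$. Moreover $\map_H(Q,M)\simeq 0$ for every geometric $H$-module $Q$ such that $\Phi^GQ$ has a single non-zero homotopy group.
\end{Lemma}
\begin{proof}
The module $DC\wedge_HM$ is geometric and has trivial geometric fixed points, so it vanishes. The $y_i$ act by null maps on $Q$ for degree reasons, so $Q$ is a retract of $Q\wedge_HC$. Finally $\map_H(Q\wedge_HC,M)\simeq\map_H(Q,DC\wedge_HM)\simeq 0$.
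\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
For an $H$-module $M$, let $N(M)$ be the $B$-module $\map_H(\tilde E\wedge H,M)$. With $M_0=E_+\wedge H$ there is a fiber sequence
\[
	N(M_0)\lra N(H)\lra B.
\]
The homotopy groups of $N(H)$ are the reduced cohomology groups of the connected space $\tilde E/G$, so they lie in negative degrees. They do not all vanish: otherwise $N(M_0)\simeq\Sigma^{-1}B$, and Lemma \ref{lem:orthogonal} would give $DC\simeq 0$.

A non-zero class of maximal degree in $\pi_\ast N(H)$ spans a submodule $\mathbb F_2$. Its preimage in $\pi_\ast N(M_0)$ is an extension of $\mathbb F_2$ by a shift of $B_\ast$. This extension splits, because the hypersurface ring $B_\ast$ has depth $2$ and hence $\Ext^1_{B_\ast}(\mathbb F_2,B_\ast)=0$. We obtain a non-zero class $\kappa\in\pi_nN(M_0)$ that is annihilated by all elements of positive degree in $B_\ast$.

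The class $\kappa$ defines an $H$-linear map $\tilde\kappa:\Sigma^n\tilde E\wedge H\to M_0$. Let $k_G$ be the inflation of $H\mathbb F_2$. As a $k_G$-module, $\tilde E\wedge H$ is a wedge of shifts of $\tilde E\wedge k_G$, indexed by a homogeneous basis of $B_\ast$. On the summand of a basis element $b$, the map $\tilde\kappa$ is given by $b\kappa$. So it is null on all summands except the first. Hence the cofiber
\[
	X=\operatorname{cofib}\big(\kappa:\Sigma^n\tilde E\wedge k_G\lra M_0\big)
\]
is a retract of the cofiber of $\tilde\kappa$, which is an $H$-module.

The connecting map $\tilde E\wedge X\to\Sigma E_+\wedge X$ is the suspension of $\kappa$, up to sign. It is essential, since its restriction to $\Sigma^{n+1}\tilde E$ is. If $X$ were an $H$-module, this map would be $H$-linear. As $\Phi^GX\simeq\Sigma^{n+1}H\mathbb F_2$, it would then be null by Lemma \ref{lem:orthogonal}.
\end{proof}

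\begin{thebibliography}{BMMS86}

\bibitem[BDL26]{BDL}
W.~Balderrama, J.~M. Davies, and S.~Linskens, \emph{An algebraic model for rational ultracommutative rings}, arXiv:2605.06515 (2026).

\bibitem[BjW83]{BjW}
A.~Bj\"orner and J.~W. Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. \textbf{4} (1983), 11--19.

\bibitem[BMMS86]{BMMS}
R.~R. Bruner, J.~P. May, J.~E. McClure, and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[BW18]{BW}
M.~Behrens and D.~Wilson, \emph{A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 5003--5012.

\bibitem[CLM76]{CLM}
F.~R. Cohen, T.~J. Lada, and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Dre69]{Dress}
A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

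\bibitem[GM95]{GM}
J.~P.~C. Greenlees and J.~P. May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. \textbf{113} (1995), no.~543.

\bibitem[HHR16]{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016), 1--262.

\bibitem[HK17]{HK}
J.~Holler and I.~Kriz, \emph{On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\mathbb Z/2$}, Algebr. Geom. Topol. \textbf{17} (2017), 741--763.

\bibitem[HW20]{HW}
J.~Hahn and D.~Wilson, \emph{Eilenberg-MacLane spectra as equivariant Thom spectra}, Geom. Topol. \textbf{24} (2020), 2709--2748.

\bibitem[Lev22]{Levy}
I.~Levy, \emph{Eilenberg Mac Lane spectra as $p$-cyclonic Thom spectra}, J. Topol. \textbf{15} (2022), 878--895.

\bibitem[LMS86]{LMS}
L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

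\bibitem[Lyd99]{Lydakis}
M.~Lydakis, \emph{Smash products and $\Gamma$-spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999), 311--328.

\bibitem[MP83]{MP}
S.~A. Mitchell and S.~B. Priddy, \emph{Stable splittings derived from the Steinberg module}, Topology \textbf{22} (1983), 285--298.

\bibitem[Nak58]{Nakaoka}
M.~Nakaoka, \emph{Cohomology mod $p$ of symmetric products of spheres}, J. Inst. Polytech. Osaka City Univ. Ser. A \textbf{9} (1958), 1--18.

\bibitem[PSW22]{PSW}
I.~Patchkoria, B.~Sanders, and C.~Wimmer, \emph{The spectrum of derived Mackey functors}, Trans. Amer. Math. Soc. \textbf{375} (2022), 4057--4105.

\bibitem[San19]{Sankar}
K.~Sankar, \emph{Symmetric powers and Eilenberg-Maclane spectra}, preprint (2019).

\bibitem[Sch18]{global}
S.~Schwede, \emph{Global homotopy theory}, New Mathematical Monographs 34, Cambridge University Press, 2018.

\bibitem[Sto71]{Stong}
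R.~E. Stong, \emph{Equivariant bordism and Smith theory. II}, Trans. Amer. Math. Soc. \textbf{162} (1971), 317--326.

\bibitem[Tho54]{Thom}
R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem[Wim19]{Wimmer}
C.~Wimmer, \emph{A model for genuine equivariant commutative ring spectra away from the group order}, arXiv:1905.12420 (2019).

\bibitem[W\"ur86]{Wurgler}
U.~W\"urgler, \emph{Commutative ring-spectra of characteristic $2$}, Comment. Math. Helv. \textbf{61} (1986), 33--45.

\end{thebibliography}

\end{document}
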